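# List homomorphism reconfiguration: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed undirected graph $H$, possibly with loops, List $H$-Recoloring asks whether one list homomorphism from a given graph to $H$ can be turned into another by recoloring one vertex at a time. We determine its complexity for every $H$. The problem is either in P or PSPACE-complete, and the two cases can be told apart in time polynomial in the size of $H$. In the first case, connected colorings are joined by a sequence of polynomial length; in the second, they can be exponentially far apart. This is a reconfiguration counterpart of the list homomorphism dichotomy of Feder, Hell and Huang. The tractable side contains all square-free graphs, all circular cliques below 4 and all chordal bipartite graphs. The algorithm moves greedily in a direction determined by the wheels of $H\times K_2$, and solves what remains by homotopy.

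## 1. Introduction

**Reconfiguration.** A reconfiguration problem gives two solutions of a combinatorial problem and asks whether they are joined by a sequence of small changes that passes through solutions only. For proper $k$-colorings, changed one vertex at a time, this is PSPACE-complete when $k\ge4$ [BC09]. It is polynomial when $k=3$ [CHJ11], although finding a 3-coloring is NP-hard. Wrochna [Wro20] explained the latter result topologically and extended it to homomorphisms into any square-free graph $H$, that is, one without 4-cycles. He asked which graphs $H$ give a problem in P and which give a PSPACE-complete one. He also asked whether the tractable cases are related to those of Boolean satisfiability. We answer both questions for the version with lists.

**List homomorphisms.** Fix a finite undirected graph $H$, with loops allowed, and call its vertices *colors*. An instance of List $H$-Recoloring consists of a graph $G$, lists $L(v)\subseteq V(H)$, and two homomorphisms $\alpha,\beta\colon G\to H$ that respect the lists. The question is whether $\alpha$ can be changed into $\beta$, one vertex at a time, through such homomorphisms. The case of full lists is $H$-Recoloring.

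Lists are a standard setting for classifications. Feder, Hell and Huang [FHH03] proved that the existence of a list homomorphism to $H$ is decidable in polynomial time for bi-arc graphs and is NP-complete otherwise. Over two values, lists amount to constants, and this is the setting of the Boolean reconfiguration dichotomy of Gopalan et al. [GKMP09], corrected by Schwerdtfeger [Sch14].

**Related work.** Beyond cliques and square-free graphs, $H$-Recoloring has been studied one family at a time. Brewster et al. [BMMN16] showed that it is polynomial for circular cliques $K_{p/q}$ with $2\le p/q<4$, and PSPACE-complete for $p/q\ge 4$. Hardness is known for the $K_{2,3}$-free quadrangulations of the sphere other than $C_4$ [LNS20]. The topological algorithm has been extended to classes of reflexive graphs [LNS23, MSS24] and digraphs [LMS25]. Kimura [Kim25] extended one of the tractable Boolean classes to ordered domains. A dichotomy for $H$-Recoloring is conjectured in [MSS24]. We know of no earlier classification of all targets $H$ for the list version.

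**Results.** A *move* is an ordered pair $(a,b)$ of distinct colors with a common neighbor. It *forces* the move $(d,c)$, written $(a,b)\Rightarrow(d,c)$, if
$$d\in N(a)\setminus N(b)\qquad\text{and}\qquad c\in N(a)\cap N(b).$$
Write $\Rightarrow^*$ for the reflexive transitive closure. A walk $p_0p_1p_2\dots$ is *taut* if $p_i$ is never adjacent to $p_{i+3}$. A pair $(t,z)$ is a *spoke* if there is an infinite taut walk with $p_0=t$ and $p_1,p_3,p_5,\ldots\in N(z)$. We call $H$ *wild* if $(t,z)\Rightarrow^*(z,t)$ for some spoke, and *tame* otherwise.

**Theorem 1.1.** *Let $H$ be a finite undirected graph, with loops allowed.*

1. *If $H$ is tame, List $H$-Recoloring is in P. A recoloring sequence can be found in polynomial time whenever one exists.*
2. *If $H$ is wild, List $H$-Recoloring is PSPACE-complete. There are instances on $n$ vertices whose colorings are connected but at distance $2^{n^{\Omega(1)}}$.*

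*Whether $H$ is tame can be decided in time polynomial in the size of $H$.*

A spoke requires a wheel in $H\times K_2$, meaning an induced cycle of length at least 6 together with a vertex adjacent to all of one side of it. Square-free graphs, chordal bipartite graphs and bi-arc graphs have no such wheel. Neither do circular cliques below 4, since there the other neighborhoods meet $N(z)$ in initial or final segments. All these graphs are therefore tame, while $K_4$ is wild. Wheels alone do not cause hardness: a hexagon with a vertex $z$ joined to alternate corners is tame. It becomes wild when a triangle is attached at a neighbor of $z$.

**Relation to earlier methods.** The algorithm combines the two tractable mechanisms of the Boolean dichotomy [GKMP09] with Wrochna's homotopy classes of walks. Where there are no wheels, the lifted instance is closed under medians, as componentwise bijunctive formulas are. Wheels instead single out a direction in which it is always safe to move, as for OR-free relations and their generalization in [Kim25]. The main new difficulty is that this direction is only partially defined and can run in cycles. Sections 6 and 7 show that such cycles are governed by a single winding number.

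The forcing relation is a restriction of the pair digraph used for list homomorphisms [HR11]. The gate of Section 4 plays the role of the protected OR of Hearn and Demaine [HD05]. That graphs without wheels have covers without long induced cycles is a bipartite analogue of a theorem of Abrishami, Knappe and Kobler [AKK25]. Medians on tree-convex constraints appear in [KLLL17].

## 2. Preliminaries

Constants and polynomials may depend on $H$. The graph $G$ has no loops, since a loop only restricts a list. A *coloring* is a homomorphism $G\to H$ respecting the lists. A *step* changes the color of one vertex, and two colorings are *connected* if a sequence of steps joins them. In algorithms we may assume that $G$ is connected and has $n\ge2$ vertices. The old and new color in a step then have a common neighbor.

Let $H^\times=H\times K_2$. This is the bipartite graph in which $(a,0)$ is adjacent to $(b,1)$ when $ab\in E(H)$. We often name its vertices by their colors. In a bipartite graph we use the following terms.

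- A *hole* is an induced cycle of length at least 6.
- A *center* of a hole is a vertex adjacent to all vertices of the hole on the opposite side.
- A *wheel* is a hole with a center.
- A *pan* is an induced subgraph consisting of a hole and a pendant path, possibly of length 0. The far end of the path is the *tip*.

**Fact 2.1** ([BK80]). *In a finite bipartite graph without holes, each nonempty side contains a* nest vertex*: one whose neighbors have neighborhoods that are linearly ordered by inclusion.*

### Homotopy

Two walks are *homotopic* if they are related by replacing $xyx$ with $x$ and $xyx'$ with $xy'x'$, or the reverse (see [Mat17]). For a bipartite graph $F$, this is homotopy in the complex obtained by filling every 4-cycle with a square. We write $\pi_1(F)$ for the fundamental group of this complex. Homotopy of walks in $H$ is the same as homotopy of their lifts to $H^\times$.

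As in [Wro20], a sequence of steps assigns a *vertex walk* to each $v\in V(G)$. A change from $a$ to $b$ contributes $acb$, where $c$ is the color of a neighbor of $v$. The homotopy class does not depend on the choice of neighbor.

**Fact 2.2** ([Wro20, Section 7]). *In a finitely generated free group, the set of solutions $Q$ of a system $a_iQ=Qb_i$ can be computed in polynomial time. It is one of the following:*

- *empty or a single element;*
- *a set $\{R^kP:k\in\mathbb Z\}$, where $R\neq1$ is not a proper power and the $a_i$ are powers of $R$, not all trivial;*
- *the whole group, in which case all $a_i$ and $b_i$ may be taken to be trivial.*

## 3. Forcing and spokes

The relation $(a,b)\Rightarrow(d,c)$ describes an edge $uv$ with lists $\{a,b\}$ and $\{d,c\}$. The only forbidden pair is $(b,d)$, so $u$ can be at $b$ only if $v$ is at $c$. Forcing is skew-symmetric: $(a,b)\Rightarrow(d,c)$ if and only if $(c,d)\Rightarrow(b,a)$. Along a taut walk we have
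$$(p_{i+2},p_i)\Rightarrow(p_{i+3},p_{i+1}).\tag{1}$$
The *rotation moves* of a hole in $H^\times$ are the pairs at distance two along it. By (1), all rotation moves in the same direction force each other.

**Lemma 3.1.**

(a) *In a finite bipartite graph, every infinite taut walk has a segment that is a hole. Some of the vertices of the walk induce a pan with tip $p_0$.*

(b) *Let $z$ be a center of a hole $C$ in $H^\times$, and let $t$ be on the side of $z$. Suppose that $t$ is joined to $C$ by a path that contains no center of $C$, and whose vertices on the other side are all adjacent to $z$. Then $(t,z)$ is a spoke.*

*Proof.* (a) Tautness gives $p_i\ne p_{i+2}$. Any other repetition $p_i=p_k$ gives an edge $p_ip_{k-1}$ with $k-1\ge i+3$. So there is a least $j$ such that $p_j$ is adjacent to some $p_i$ with $i\le j-3$, and then $p_0,\dots,p_j$ are distinct. Let $i$ be the largest such index and $i'$ the smallest. By parity and tautness $j-i\ge5$, so $p_i\dots p_j$ is a hole. Together with $p_0,\dots,p_{i'}$ it induces a pan.

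(b) Within the given path, take a shortest path $t=q_0,\dots,q_k$ in $H^\times$ to a vertex with a neighbor on $C$. Since $q_k$ is not a center, $C$ has consecutive vertices $r,r',r''$ such that $q_k$ is adjacent to $r$ but not to $r''$. The walk $q_0\dots q_krr'r''\dots$, continuing around $C$ forever, is taut. ∎

By (a), every spoke $(t,z)$ has a pan in $H^\times$ with tip $t$ such that $z$ is adjacent to every vertex of the pan on the other side.

**Lemma 3.2.** *For a spoke $(t,z)$ and every rotation move $\rho$ of the hole of its pan, in either direction, $(z,t)\Rightarrow^*\rho\Rightarrow^*(t,z)$.*

*Proof.* Walk from $t$ to the hole and then around it, in either direction. This walk is taut, and $(z,t)\Rightarrow(p_3,p_1)$. Now (1) gives the first relation, and skew-symmetry gives the second. ∎

Write $a\prec b$, and call the move $(a,b)$ *good*, if some spoke $\sigma$ satisfies $\sigma\Rightarrow^*(a,b)$. Write $a\preceq b$ if $a,b$ have a common neighbor and $b\prec a$ fails. These relations need not be transitive.

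**Lemma 3.3.** *If $H$ is tame, then $a\prec b$ implies $a\preceq b$. Moreover,*
$$a\prec b,\quad c\preceq d,\quad ac,\ ad,\ bc\in E(H)\qquad\Longrightarrow\qquad bd\in E(H).\tag{$\star$}$$

*Proof.* Suppose that spokes $\sigma_1,\sigma_2$ satisfy $\sigma_1\Rightarrow^*m$ and $\sigma_2\Rightarrow^*m^{-1}$, where $m^{-1}$ denotes the reversed move. Skew-symmetry and Lemma 3.2 give
$$\sigma_1\Rightarrow^*m\Rightarrow^*\sigma_2^{-1}\Rightarrow^*\sigma_2\Rightarrow^*m^{-1}\Rightarrow^*\sigma_1^{-1},$$
so $H$ is wild. For $(\star)$, if $bd\notin E(H)$ then $(a,b)\Rightarrow(d,c)$, so $d\prec c$. ∎

To find the spokes, fix $z$. Form the digraph whose vertices are walks on three vertices together with a parity, and whose arcs are the taut extensions that respect $N(z)$. An infinite walk exists exactly when a cycle is reachable. Tameness is then a reachability question for $\Rightarrow$, which proves the last sentence of Theorem 1.1.

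## 4. Gates and hardness

A pan offers two shortest routes from its tip to the far side of its hole. A path of $G$ stretched along one route can switch to the other only if its end is released, and the color $z$ releases it. This gives a disjunction.

**Fact 4.1** ([GKMP09]). *It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected by single-variable flips through satisfying assignments. There are such formulas on $k$ variables with connected assignments at distance $2^{\Omega(k)}$.*

*Proof of Theorem 1.1(2).* Membership in PSPACE follows from Savitch's theorem. Let $(t,z)\Rightarrow^*(z,t)$ for a spoke, and take its pan. By Lemma 3.2, the moves $(t,z)$, $(z,t)$ and all rotation moves lie in one strong component $K$ of $\Rightarrow$.

**Wires.** Consider two vertices with two-element lists, each with a designated move in $K$. Choose a chain $(a_0,b_0)\Rightarrow\dots\Rightarrow(a_k,b_k)$ with $k\ge2$ from the first move to the second. Join the two vertices by a path with lists $\{a_i,b_i\}$. This enforces exactly the implication "if the first vertex is at $b_0$, the second is at $b_k$". Any change of an end that preserves the implication is possible after recoloring the interior of the path. So we may freely impose such implications.

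**Gates.** Let $o$ be the vertex of the hole farthest from $t$, at distance $r\ge3$ in the pan. Let $\lambda,y,o,y',\rho$ be consecutive vertices of the hole. A gate is a path $v_2\dots v_r$ with two further vertices $u,u'$ adjacent to $v_2$. Its lists are as follows.

- $L(u)=L(u')=\{y,y'\}$ and $L(v_r)=\{t,z\}$.
- For $2\le j<r$, the list $L(v_j)$ consists of the vertices of the pan whose distance from $o$ is at most $j$ and has the parity of $j$.

In particular $L(v_2)=\{\lambda,o,\rho\}$. Say that the *left port* is on if $u$ is at $y$, the *middle port* is on if $v_r$ is at $z$, and the *right port* is on if $u'$ is at $y'$.

Some port is always on. Indeed, if $v_r$ is at $t$, then each $v_j$ is at distance exactly $j$ from $o$. So $v_2$ is at $\lambda$, which puts $u$ at $y$, or at $\rho$, which puts $u'$ at $y'$.

Next we describe a sequence whose port patterns are $100,110,010,011,001$, in this order. Let $o=g_0,\ y=g_1,\dots,g_r=t$ be the shortest path through $y$. The *left coloring* puts $v_j$ at $g_j$ and both $u,u'$ at $y$.

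1. Move $v_r$ to $z$, which is adjacent to all of $L(v_{r-1})$.
2. Repeatedly take a vertex at $g_i$ with $i\ge2$ largest, and move it to $g_{i-2}$. At the end $v_2,\dots,v_{r-1}$ alternate between $o$ and $y$.
3. Move $u$ to $y'$. Call this the *idle coloring*.
4. Move the $v_j$ at $y$ to $y'$, and then move $u'$ to $y'$.
5. Undo the mirror images of steps 2 and 1, reaching the *right coloring*.

**Clauses.** Represent each variable by a vertex with list $\{t,z\}$. We may assume that each clause $\ell_1\vee\ell_2\vee\ell_3$ has no complementary literals, with repetitions allowed. Give it two gates $A,B$ and the implications
$$A_{\rm left}\to\ell_1,\quad A_{\rm right}\to\ell_2,\quad B_{\rm left}\to\ell_2,\quad B_{\rm right}\to\ell_3,\quad A_{\rm middle}\to\neg B_{\rm middle}.$$
In every coloring one of the two middle ports is off, so the clause is satisfied. Hence a recoloring sequence gives a sequence of flips that is no longer.

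Conversely, call a state of the two gates a *rest state* if one gate is idle and the other is in its left or right coloring, with the corresponding literal true. With the variables fixed, a rest state with $B$ idle is connected to every rest state with $A$ idle: first move $B$ to the desired end, then move $A$ to idle. If there are two rest states with the same gate idle, then $\ell_2$ is true, and they are connected through a rest state of the other kind. Before a flip between satisfying assignments, bring every clause to a rest state whose literal is true both before and after. The flip can then be made. Fact 4.1 completes the proof. ∎

## 5. Targets without wheels

This section treats the base case of the algorithm.

**Theorem 5.1.** *If $H^\times$ has no wheel, then List $H$-Recoloring is solvable in polynomial time, and a recoloring sequence can be found when one exists.*

We lift the instance to the universal cover, where the lists behave like trees. We then show that polynomially many homotopy classes suffice.

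### The cover

**Lemma 5.2.** *If a finite bipartite graph $F$ has no wheel, then each component has a free fundamental group, and no hole is null-homotopic.*

*Proof.* Build $F$ one vertex at a time, starting from nothing or from a given hole. Adding $x$ attaches a cone over a graph that maps into the subgraph induced by the vertices at distance 1 or 2 from $x$. A hole in this subgraph would have center $x$. So all its cycles split into 4-cycles and are null-homotopic. By van Kampen's theorem, the new group is the free product of the groups of the components touched and a free group. ∎

For a color $a$, let $U$ be the graph of homotopy classes of walks starting at $a$. Two classes are adjacent if one extends the other by an edge. Closed walks of length 4 lift to $U$. So the projection to $H^\times$ is injective on the ball of radius 2 around any vertex, and preserves non-adjacency between its first and second neighborhoods. Thus $U$ has no wheel. Every cycle of $U$ is null-homotopic in a finite subgraph, so by Lemma 5.2 the graph $U$ has no hole.

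We fix a spanning forest of $H^\times$ and free bases, and compute with classes of walks as words.

**Lemma 5.3.** *Every vertex of an induced path in $U$ is within distance 2 of every walk with the same ends.*

*Proof.* Suppose that $p_i$ is farther away. The walk and the rest of the path then join $p_{i-2}$ to $p_{i+2}$ through vertices that are neither equal nor adjacent to $p_{i-1},p_i,p_{i+1}$. A shortest such connection closes a hole. ∎

**Lemma 5.4.** *Let the target $F$ be a finite bipartite graph without holes, with each list contained in one side. Two colorings $\alpha,\beta$ are connected if, for every edge $uv$, they map it into the same component of $F[L(u)\cup L(v)]$.*

*Proof.* We use induction on $|V(G)|+|V(F)|$, allowing $G$ to be disconnected and discarding isolated vertices. Steps preserve the hypothesis.

Suppose that $\alpha(v)=\beta(v)=x$ for some $v$. Delete $v$ and intersect the lists of its neighbors with $N(x)$. The hypothesis survives: an induced path between two neighbors of $x$ has all its vertices on that side in $N(x)$, as otherwise there is a hole.

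Otherwise let $x$ be a nest vertex of $F$, and suppose that $\alpha(v)=x$. Move every neighbor $u$ of $v$ to the color $c_u\in L(u)\cap N(x)$ with the largest neighborhood, which is always legal. Since $\beta(v)\ne x$, the hypothesis shows that each $N(c_u)$ contains a color of $L(v)\setminus\{x\}$. These sets are nested, so $v$ can leave $x$. In this way we remove $x$ from $\alpha$, and likewise from $\beta$. Now delete $x$ from $F$. The hypothesis survives, because no induced path between two other vertices on the side of $x$ passes through $x$. ∎

### The lifted instance

Let $U_v$ be the cover based at $\alpha(v)$. The lifted list of $v$ consists of the classes of even walks in $U_v$ that end in $L(v)$. For an edge $uv$, prefixing the edge $\alpha(v)\alpha(u)$ identifies $U_u$ with $U_v$. Two lifted colors of $u$ and $v$ are *compatible* if they are adjacent under this identification. A *lifted coloring* chooses lifted colors that are compatible on every edge. The trivial walks form a lifted coloring $\alpha_0$. Every sequence of steps from $\alpha$ lifts uniquely, by recording vertex walks.

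Fix a vertex $q$ and a path $W_v$ from $q$ to each $v$. Call a class $Q$ of even walks from $\alpha(q)$ to $\beta(q)$ *valid* if
$$\alpha(C)\,Q=Q\,\beta(C)\qquad\text{for every closed walk $C$ at $q$}.\tag{2}$$
The lifts of $\beta$ are exactly the colorings $\beta_Q(v)=\alpha(W_v)^{-1}Q\,\beta(W_v)$ with $Q$ valid. Call $Q$ *realizable* if it is valid and $\beta_Q$ is connected to $\alpha_0$. We must decide whether a realizable class exists.

Restrict each lifted list to a finite set $M_v$. There is a tree $T_v$ on $M_v$ in which every set $N(c)\cap M_v$, for $c\in U_v$, is connected. To build it, remove a nest vertex $x\in M_v$ and use induction. Then attach $x$ to another element of the smallest such set that contains $x$ and has at least two elements, or arbitrarily if there is none.

Suppose that $a,b\in M_v$ are joined by a walk with every second vertex in $M_v$, and take an induced path within it. The sets $N(c)\cap M_v$, over the remaining vertices $c$ of that path, have a connected union in $T_v$. Lemma 5.3 now gives:
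$$\text{the $T_v$-path from $a$ to $b$ is within distance 3 of every walk from $a$ to $b$ in $U_v$.}\tag{3}$$

**Lemma 5.5.** *With lists $M_v$, the following hold.*

(a) *If $s\ne s'$ are connected, some vertex $v$ can step from $s(v)$ to the next color on the $T_v$-path to $s'(v)$.*

(b) *The colors that $v$ takes in one component of lifted colorings form a subtree of $T_v$. Two components that share a color at every vertex are equal.*

*Proof.* A step at $v$ can be split into steps along edges of $T_v$, because the colors allowed by each neighbor form a subtree. This gives the first part of (b).

Let $R\subseteq M_u\times M_v$ be a connected component of the compatibility graph of an edge. Its rows and columns are subtrees, so it is connected in the Cartesian product of $T_u$ and $T_v$. We claim that $R$ is closed under coordinatewise medians.

Suppose that three pairs of $R$ have median $(m,m')\notin R$. The projections of $R$ are subtrees, so the row of $m$ and the column of $m'$ are nonempty. Delete the edge of $T_v$ at $m'$ that points towards this row, and let $A'$ be the part containing $m'$. Define $A\ni m$ symmetrically. At most one of the three pairs has its first coordinate outside $A$, and at most one has its second coordinate outside $A'$. So $R$ meets $A\times A'$. A path can leave $A\times A'$ only from $\{m\}\times A'$ or $A\times\{m'\}$, and both sets miss $R$. Thus $R\subseteq A\times A'$, contradicting the position of the row of $m$.

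Consequently, let $s,s'$ be connected, and let $r$ use the same component as $s$ on every edge. Applying $\operatorname{med}(s,\cdot,r)$ to a sequence from $s$ to $s'$ shows that $\operatorname{med}(s,s',r)$ is connected to $s$. For $r=s'$ and a sequence along tree edges, the first actual change proves (a).

Let components $Y,Y'$ share a color $p_v$ at every $v$. They then use the same component on every edge. Choose $s\in Y$ and $s'\in Y'$ with the least total tree distance. If $s''\in Y$ has $s''(v)=p_v$, then $\operatorname{med}(s,s'',s')$ lies in $Y$, and by minimality it equals $s$. So $s(v)$ lies between $p_v$ and $s'(v)$. Symmetrically $s'(v)$ lies between $p_v$ and $s(v)$. Hence $s=s'$. ∎

**Corollary 5.6.** *One can decide whether $Q$ is realizable, and find a sequence if it is, in time polynomial in $n+|Q|$.*

*Proof.* By (a) and (3), it suffices to use lifted colors within distance 3 of a walk representing $\beta_Q(v)$. There are polynomially many. Build trees on them and move greedily as in (a). ∎

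### Calculations in the free group

Call a subset of a fixed free group *simple* if it is empty or has the form $xKy$. Here $x,y$ are given words, and $K$ belongs to a fixed finite family of finitely generated subgroups.

**Lemma 5.7.**

(a) *An element of an intersection of simple sets can be found in polynomial time, if there is one.*

(b) *There is a constant $J\ge1$ with the following property. If $R^k\in xKy$ and $|k|$ exceeds a suitable constant times $|R|+|x|+|y|$, then $R^JxKy=xKy$.*

*Proof.* The Schreier graph of $K$ is a finite core containing the base vertex, with trees attached [Sta83]. A reduced word in $xKy$ labels a path from $Kx^{-1}$ to $Ky$. This path follows a prefix of $x$, then possibly runs in the core, and finally follows a suffix of $y$.

A word in the intersection therefore has the form $w_1w_2w_3$. Here $w_1$ is a prefix of one of the $x$'s, $w_3$ is a suffix of one of the $y$'s, and all the paths stay in their cores along $w_2$. Each prefix of $w_2$ induces a partial map on the disjoint union of the cores. If two prefixes induce the same map, the factor between them can be deleted. So $|w_2|$ can be bounded by a constant, and enumeration proves (a).

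For (b), the reduced form of $x^{-1}R^ky^{-1}$ labels a closed path in the core. It contains many consecutive copies of the cyclic reduction of $R^{\pm1}$. If the cores have at most $b$ vertices, two copies at most $b$ apart start at the same vertex. Thus $R^j\in xKx^{-1}$ for some $1\le j\le b$, and we take $J=b!$. ∎

A realizable $Q$ satisfies the *edge conditions*: on every edge $uv$, the colorings $\alpha_0$ and $\beta_Q$ use the same component of the compatibility graph. Equivalently, $\alpha(W_u)^{-1}Q\beta(W_u)$ is represented by a walk alternating between $L(u)$ and $L(v)$. There are only finitely many choices of two lists and two ends. So each edge condition defines a simple set.

*Proof of Theorem 5.1.* The even closed walks at $q$ are generated by the fundamental cycles of $G\times K_2$. Apply Fact 2.2 to the corresponding equations (2). If $G$ is not bipartite, one further equation $gQ=Qh$ remains, where $g=\alpha(C_0)$ and $h=\beta(C_0)$ for an odd closed walk $C_0$ of length $O(n)$. If there is at most one solution, use Corollary 5.6. Two cases remain.

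**The solutions are $R^kP$.** If $g$ is present, conjugation by $g$ preserves a nontrivial subgroup of $\langle R\rangle$, so $gRg^{-1}=R^{\pm1}$. With the minus sign, the last equation determines $R^{2k}$, and we test one candidate. With the plus sign, that equation does not depend on $k$.

We may thus assume that all $R^kP$ are valid and that $R$ commutes with every $\alpha(C)$. Prefixing $\alpha(W_v)^{-1}R\,\alpha(W_v)$ at each $v$ is then an automorphism of the lifted instance. Write $\alpha_j$ for the image of $\alpha_0$ under its $j$-th power, and $\beta_k$ for $\beta_{R^kP}$.

Suppose that $\alpha_0$ is connected to $\beta_k$, where $|k|$ exceeds a sufficiently large polynomial. Then $\alpha_J$ is connected to $\beta_{k+J}$. By Lemma 5.7(b), all four colorings use the same component on each edge. Choose sets $M_v$ containing all these connections.

By (3), the $T_v$-path from $\alpha_0(v)$ to $\alpha_J(v)$ stays within polynomial distance of $\alpha_0(v)$, with a bound independent of $k$. The same holds for the path from $\beta_k(v)$ to $\beta_{k+J}(v)$ and the vertex $\beta_k(v)$. The distance from $\alpha_0(v)$ to $\beta_k(v)$ grows linearly in $|k|$, so the two paths are disjoint. In a tree, this makes the path from $\alpha_0(v)$ to $\beta_k(v)$ meet the path from $\alpha_J(v)$ to $\beta_{k+J}(v)$.

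By Lemma 5.5(b), $\alpha_0$ is connected to $\alpha_J$, and hence to $\beta_{k\bmod J}$. So it suffices to test polynomially many values of $k$.

**All even closed walks have trivial images.** Here a valid $Q$ satisfying the edge conditions is realizable. To see this, duplicate the lifted instance onto $G\times K_2$. All the covers can now be identified consistently, so Lemma 5.4 connects the two duplicated colorings. By Lemma 5.5(a), a copy of some $v$ can move towards its target. That step is also legal in the original lifted instance, and so it can be made in both copies. Repeating this reaches $\beta_Q$.

By Lemma 5.7(a), it remains to show that $gQ=Qh$ defines a simple set. We have $g^2=1$, and $g$ acts on $U_q$ by prefixing. Let $o$ be the base vertex, $I$ a shortest path from $o$ to $go$, and $m$ a middle vertex of $I$. By Lemma 5.3, $m$ is within distance 2 of $gI$. Comparing distances from $go$ shows that $m$ is within distance 5 of $gm$. It is also within distance 2 of the lift of $\alpha(C_0)$, so such a vertex can be found by search.

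We obtain $g=Ag_0A^{-1}$ and likewise $h=A'h_0A'^{-1}$, with $g_0,h_0$ of length at most 5. The equation becomes $g_0Q'=Q'h_0$ for $Q'=A^{-1}QA'$, whose parity is prescribed. There are finitely many such equations. The solutions of each, if any, form a coset of the fixed subgroup of the automorphism given by $g_0$. The fixed subgroup of a finite-order automorphism of a finitely generated free group is finitely generated [DS75], so the set is simple. ∎

## 6. Forward steps and blocks

From now on $H$ is tame. A step from $a$ to $b$ is *forward* if $a\preceq b$, and *good* if $a\prec b$. Every step is forward or is the reverse of a good step. Sequences are called forward or good if all their steps are. A coloring reached from $s$ by a forward sequence is a *descendant* of $s$.

Property $(\star)$ says that a forward step never obstructs a good one.

**Lemma 6.1.** *Let $P$ be a finite or infinite good sequence from $s$, and let $s\to r$ be a forward step giving $v$ the color $y$. Delete from $P$ the steps of $v$ that precede its first step to a color $x$ with $y\prec x$, or all steps of $v$ if there is no such step. What remains is a good sequence $P'$ from $r$.*

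*Until a step of $v$ is retained, the coloring in $P'$ arises from the one in $P$ by a forward step of $v$ to $y$, or by no change. Afterwards the two colorings are equal.*

*Proof.* Suppose that no step of $v$ has been retained yet, so that $v$ has some color $a\preceq y$ in $P$. A good step at another vertex is legal in $P'$ too, by $(\star)$. If the next step takes $v$ to $x$, then $a,x,y$ are all adjacent to the color of a neighbor of $v$. Either $x\preceq y$ and the step is deleted, or $y\prec x$ and it is a good step of $P'$. ∎

We call this *pushing* $P$ along the step. By repetition, we can push $P$ along any finite forward sequence. Two features will matter.

- The steps deleted at $v$ depend only on the two color sequences of $v$.
- Once a step of $v$ is retained, its vertex walk along $P$ is homotopic to its vertex walk along the forward sequence followed by $P'$. This holds because $a,x,y$ above have a common neighbor.

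**Corollary 6.2.** *Two colorings are connected if and only if they have a common descendant.*

*Proof.* Let $\gamma$ be a common descendant of $\alpha$ and $\beta$, and let $\beta'$ be one step from $\beta$. If $\beta'\to\beta$ is forward, keep $\gamma$. Otherwise $\beta\to\beta'$ is good. Pushing it along the sequence from $\beta$ to $\gamma$ gives a common descendant of $\beta'$ and $\gamma$. Now use induction. ∎

### Blocks

An oriented edge $(a,c)$ of $H$ is both a coloring of $K_2$ and an edge of $H^\times$. So a set $S$ of oriented edges is a bipartite graph, with sides $S_0$ and $S_1$. Write $S^{-1}$ for its reversal. Call $S$ *strong* if any two of its elements are joined by a forward sequence inside $S$.

A color $b$ is *above $S$* on side 0 if $x\prec b$ for all $x\in S_0$ and $b$ is adjacent to all of $S_1$. In particular $b\notin S_0$. Side 1 is symmetric, here and below.

**Lemma 6.3.** *Let $Z$ be a closed forward sequence from $(a,c)$ that visits exactly the elements of $S$, and let $(a,c)\to(b,c)$ be forward. Then exactly one of the following holds.*

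1. *The color $b$ is above $S$.*
2. *We have $b\preceq x$ for some $x\in S_0$, and the step extends to a forward sequence that ends in $S$. In this sequence the first coordinate stays at $b$ until possibly the last step. The second coordinate takes the same colors as on an initial segment of $Z$ with the same end.*

*Proof.* If $b\preceq a$, step back. Otherwise follow $Z$, accompanying its current element $(x,y)$ by $(b,y)$ for as long as $x\prec b$. A step of $y$ can be copied, by $(\star)$. After a step from $x$ to $x'$, the colors $x'$ and $b$ have the common neighbor $y$. Either $x'\prec b$ and we continue, or $b\preceq x'$ and we join $Z$ at $(x',y)$. If we never join $Z$, then $b$ is above $S$. ∎

A *block* is a strong set $B$ such that every forward step leaving $B$ goes to a color above $B$. By Lemma 6.3, the strong components of the digraph of forward steps on oriented edges are blocks. Note that a forward step from $B$ to an element of $B_0\times B_1$ stays in $B$. In particular, $(\star)$ holds with adjacency in $B$.

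Let $\bar B$ be the bipartite graph $B$ if $B\ne B^{-1}$, and the subgraph of $H$ with edge set $B$ otherwise. An *instance in $B$* is one whose lists lie in the appropriate sides of $B$ and whose given colorings are homomorphisms to $\bar B$. All their descendants are then homomorphisms to $\bar B$. By Corollary 6.2, connectivity is the same for the targets $H$ and $\bar B$. Pushing takes place inside $\bar B$ as well.

**Lemma 6.4.** *A hole $C$ of a block $B$ is a hole of $H^\times$. A vertex of $B$ that is a center of $C$ in $H^\times$ is also a center of $C$ in $B$.*

*Proof.* Suppose that $a\in B_0$ and $c\in B_1$ are adjacent, but $(a,c)\notin B$. Then $c\prec c'$ for every $B$-neighbor $c'$ of $a$, since otherwise a forward step would lead from $(a,c')$ to $(a,c)$. Likewise $a\prec a'$ for every $B$-neighbor $a'$ of $c$. By $(\star)$, the colors $a'$ and $c'$ are adjacent. Moreover $(a',c')\in B$, since otherwise the same argument would give $c'\prec c$. So a chord of $C$ in $H^\times$ would give a 4-cycle of $B$ on the vertices of $C$, which is impossible.

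If $z\in B_0$ is a center in $H^\times$ and $(f,m)$ is an edge of $C$, then $(f,z)$ is a spoke. The step to $(z,m)$ is therefore forward, and it stays in $B$. ∎

A hole of $B$ is *good* if one of its rotation moves is good. All rotation moves in that direction are then good. The next lemma is the key use of the spokes.

**Lemma 6.5.** *If a block $B$ contains a wheel or a good hole, then it contains a good hole with no center in $B$.*

*Proof.* All adjacency in this proof is in $B$. Let $C$ be a hole with a nonempty set $Z$ of centers. It suffices to find a good hole with fewer centers.

Take a forward sequence in $B$ from an edge containing a center to an edge of $C$. Consider its last edge containing a center. By symmetry, the next step is $(z,y)\to(u,y)$ with $z\in Z$. So $z\preceq u$, and $u,y$ lie in the component $A$ of $B-Z$ that contains $C$.

Delete from $A$ the vertices of side 1 that are not adjacent to $z$, and let $R$ be the component of the remainder that contains $C$. By Lemmas 3.1(b) and 6.4, every $t\in R$ on side 0 satisfies $t\prec z$. Hence $u\notin R$, and so $y\in N(z)\setminus R$.

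Take a shortest path $x_0\dots x_\ell$ in $A$ from $N(z)\cap R$ to $N(z)\setminus R$. Its interior has no neighbor of $z$. We have $x_1\in R$, and $\ell\ge4$, since $\ell=2$ would put $x_2$ in $R$. Thus $z,x_0,\dots,x_\ell$ is a hole $D$, and it is good because $x_1\prec z$.

Suppose that $D$ has a center $z'\notin Z$. If $z'$ is on side 0, then $x_0z'x_\ell$ is a shorter path. If $z'$ is on side 1, it is adjacent to $z$ and $x_1$, so it lies in $R$, and $z'x_{\ell-1}x_\ell$ is a shorter path. Hence all centers of $D$ lie in $Z\setminus\{z\}$. ∎

Call a block a *leaf* if it has no good hole, and *rotating* otherwise. Leaves have no wheels, so Theorem 5.1 solves the instances in a leaf. Cycles of good steps in a leaf are also harmless.

**Lemma 6.6.** *If a subset $S$ of a leaf $B$ is strongly connected by good steps, then every color of $S_0$ is adjacent to every color of $S_1$.*

*Proof.* Work in the subgraph of $B$ induced by $S_0$ and $S_1$. Any two neighbors of a vertex $x$ are comparable under $\preceq$, so $N(x)$ has a unique terminal strong component $\tau(x)$. If $x\prec x'$ have a common neighbor, then by $(\star)$ the set $N(x)\cap N(x')$ is closed under $\preceq$ in $N(x)$. Therefore
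$$\tau(x)\subseteq N(x').\tag{4}$$

Suppose first that no edge $xy$ has both $x\in\tau(y)$ and $y\in\tau(x)$. Take an infinite walk with $p_{i+1}\in\tau(p_i)$. Then $p_i\notin\tau(p_{i+1})$, so $p_i\prec p_{i+2}$. If $p_i$ were adjacent to $p_{i+3}$, then $p_{i+3}\in\tau(p_i)$. By (4), $\tau(p_i)$ would be a strongly connected subset of $N(p_{i+2})$ meeting $\tau(p_{i+2})$. This would give $p_{i+1}\in\tau(p_{i+2})$, contrary to our assumption. So the walk is taut, and Lemma 3.1(a) yields a good hole, which is impossible.

Hence such an edge $xy$ exists, say with $x\in S_0$. We show, following the good steps of $S$ from $x$, that every $x'\in S_0$ satisfies $x'\in\tau(y)$ and $\tau(x)\subseteq N(x')$. Suppose that this holds for $x'$, and that $x'\prec x''$ is such a step.

If $\tau(x)\not\subseteq\tau(x')$, these sets are disjoint, so $y\prec y'$ for $y'\in\tau(x')$. Then (4) makes $y'$ adjacent to $x$, so $y'\in\tau(x)$, a contradiction. Thus $\tau(x)\subseteq\tau(x')\subseteq N(x'')$. In particular $x''\in N(y)$, and so $x''\in\tau(y)$.

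Symmetrically $S_1\subseteq\tau(x)$, which proves the lemma. ∎

## 7. Rotating blocks

Fix a rotating block $B$ and a good hole $D=p_0p_1\dots$ without a center in $B$, directed so that $p_i\prec p_{i+2}$. Adjacency and homotopy in this section refer to $B$. We show that $B$ has the fundamental group of a circle, and that forward steps go around it in one direction.

**Lemma 7.1.** *The group $\pi_1(B)$ is infinite cyclic and is generated by $D$. The vertex walk of a closed forward sequence in $B$ winds a nonnegative number of times.*

*Proof.* Call an infinite good sequence a *rotation* if it uses only colors of $D$ and every vertex moves infinitely often. Pushing a rotation along a forward step deletes only finitely many steps. Otherwise the new color $y$ would be adjacent to all later colors of a neighboring vertex, and so would be a center of $D$. The same follows for any finite forward sequence.

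Suppose that $D^m$ is null-homotopic for some $m\ge1$. View closed walks as colorings of one long even cycle, by padding them with backtracks. Backtracks can be slid along a walk by recoloring steps. So we obtain connected colorings $\alpha,\beta$ of this cycle, where $\alpha$ winds $m$ times around $D$ and has a backtrack, while $\beta$ uses a single edge of $D$. Both start rotations: repeatedly advance a vertex at $p_i$ whose two neighbors are at $p_{i+1}$.

Push the rotation of $\alpha$ to a common descendant of $\alpha$ and $\beta$. This shows that some coloring $\alpha'$ in that rotation is a descendant of $\beta$. Now push the rotation of $\beta$ to $\alpha'$. We get a sequence, using only colors of $D$, from winding number $m$ to winding number 0. This is impossible, since steps inside a hole preserve the winding number.

Next let $W$ be a closed forward sequence at the oriented edge $(p_0,p_1)$. Push the rotation of this edge along $W$. The result is a good sequence in $D$ from $(p_0,p_1)$, so it is again the rotation. For large $k$ we get $WD^{k'}\simeq D^k$ with $k'\le k$. Since $B$ is strong, the vertex walks of such sequences $W$ generate $\pi_1(B)$.

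Finally, a closed forward sequence at another edge can be repeated arbitrarily often inside one at $(p_0,p_1)$. So its winding number is nonnegative too. ∎

Choose antisymmetric integer weights $\omega$ on the directed edges of the graph $B$ whose sum along every closed walk is its winding number. The *gain* of a vertex along a sequence is the weight of its vertex walk. We make two adjustments.

First, suppose that $B=B^{-1}$. Exchanging the sides is then an automorphism that preserves good moves, and hence preserves winding numbers. We add to $\omega$ its image under this automorphism, so that gains do not depend on the side. In all cases let $g\in\{1,2\}$ be the weight of $D$. If $B\ne B^{-1}$, we use the same weights for both blocks.

Second, we arrange that *every forward step has nonnegative gain*. On each side, consider the digraph of pairs $x\preceq x'$ with a common neighbor, weighted by gain. Suppose that $x\preceq x'\preceq x''$, where the two pairs have common neighbors $y$ and $y'$. By $(\star)$, either $y$ is adjacent to $x''$ or $y\preceq y'$. So any cycle of this digraph, suitably repeated, is followed by one coordinate of a closed forward sequence. By Lemma 7.1 there are no negative cycles. We may therefore modify $\omega$ by shortest-path potentials, chosen symmetrically if $B=B^{-1}$.

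Along a sequence of oriented edges from $e$ to $e'$, the gains $k_0,k_1$ of the two coordinates satisfy
$$k_1-k_0=\omega(e')-\omega(e).\tag{5}$$
For given $e,e'$, the attainable pairs $(k_0,k_1)$ form a coset of $(g,g)\mathbb Z$. All sufficiently large pairs in this coset are attained by forward sequences, by making turns around $D$. By (5), the gains of any two vertices in an instance in $B$ differ by $O(n)$.

The *children* of $B$ are the strong components of the digraph of forward steps in $B$ that have gain zero.

**Lemma 7.2.** *Every child is a block, and every step of positive gain leaves the child in which it starts. In particular, children are proper subsets of $B$.*

*Proof.* Consider a forward step from a child $S$ to a color that is not above $S$. The color is not above $B$ either, so the step stays in $B$. Apply Lemma 6.3 with a sequence $Z$ of gain zero. The resulting sequence lies in $B$, and its second coordinate gains zero. It has the same ends as a segment of $Z$, so by (5) its first coordinate gains zero too. Thus all its steps have gain zero, and it lies in $S$. Since $D$ has positive gain, $S\ne B$. ∎

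It remains to compare colorings that can rotate far. Two colorings $\alpha,\beta$ of an instance in $B$ are *aligned* if there are integers $k_v$ with the following property. For every edge $uv$, some sequence in $B$ from $\alpha(uv)$ to $\beta(uv)$ has gains $k_u,k_v$. Connected colorings are aligned. Alignment is easy to test: try both residues of one $k_v$ modulo 2, and propagate by (5).

**Lemma 7.3.** *There is a constant $C$ with the following property. Let $\alpha,\beta$ be aligned. Let $P$ be a good sequence from $\alpha$ in which every vertex gains at least $Cn$. Let $P^*$ be a forward sequence from $\beta$ in which every vertex has positive gain. Then deleting some initial steps of each vertex from $P$ gives a good sequence from a coloring of $P^*$ to the end of $P$.*

*Proof.* Stop $P^*$ as soon as every vertex has gained, so that all its gains are $O(n)$. Shift the $k_v$ by a common multiple of $g$ so that they are all $O(n)$ and are attained on every edge by a forward sequence.

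For each edge separately, push the restriction of $P$ along this forward sequence and then along the restriction of $P^*$. We claim that the steps deleted at $v$ do not depend on the edge at $v$.

On both routes, define the *height* of $v$ as its gain so far. Pushing respects homotopy. So when the current color $y$ is compared with a color $x$ from $P$, the gain from $y$ to $x$ equals their difference in height. A deleted step thus has height at most the current height, and $y\prec x$ is impossible if $x$ has smaller height than $y$.

Consider the first step of positive gain at $v$ in $P^*$. Suppose that it reaches color $y$ and height $\eta$; neither depends on the edge. All steps deleted earlier have height less than $\eta$, and all remaining steps of height less than $\eta$ are deleted now. So the first retained step of $v$ is its first step in $P$ to a color $x$ of height at least $\eta$ with $y\prec x$. This is independent of the edge. Later deletions depend only on $P$, $P^*$ and this step, which proves the claim.

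The remaining steps are therefore legal on all edges simultaneously. The final heights are $O(n)$, so for large $C$ the last step of every vertex is retained. ∎

## 8. The main algorithm

The blocks of *level 1* are the strong components of the digraph of forward steps on oriented edges. Level $k+1$ arises from level $k$ by replacing each rotating block with its children. Each level is a partition of the oriented edges and is invariant under reversal. After a constant number of levels, all blocks are leaves.

The algorithm descends through the levels. At each level it makes good steps until the instance splits into instances in single blocks, or until it has rotated far enough for Lemma 7.3.

### Frames

Fix a level $k$ and a coloring $s$. Let $B_{vu}$ be the block of level $k$ that contains $(s(v),s(u))$. A *frame* for $s$ consists of sets $X_v\subseteq L(v)$ and strong sets $S_{vu}=S_{uv}^{-1}\subseteq B_{vu}$. We require that $S_{vu}$ contain $(s(v),s(u))$ and have sides exactly $X_v$ and $X_u$.

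A union of frames for $s$ is a frame, so there is a largest one, *the* frame of $s$. To compute it, start with $X_v=L(v)$. Repeatedly take the strong component of $(s(v),s(u))$ within $B_{vu}\cap(X_v\times X_u)$, and shrink $X_v,X_u$ to its sides. Any coloring whose edges lie in the sets $S_{vu}$ has the same frame as $s$.

An *exit* is a step from $s$ that gives some $v$ a color $b$ with $x\prec b$ for all $x\in X_v$. Call $s$ *settled* if it has no exit.

**Lemma 8.1.**

(a) *An exit lies on no closed forward sequence that keeps every edge in its block of level $k$.*

(b) *If $s$ is settled, all its descendants stay in its frame.*

*Proof.* (a) The colors and oriented edges visited by such a sequence form a frame, so the new color would belong to $X_v$.

(b) Consider a forward step giving $v$ the color $b$, from a coloring in the frame. Suppose first that $x\prec b$ for all $x\in X_v$. By Lemma 6.3, $b$ is above every $S_{vu}$. The step is then also available at $s$, where it is an exit.

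Otherwise $b$ is above no $S_{vu}$, and hence above no $B_{vu}$. Lemma 6.3 extends each $S_{vu}$ inside $B_{vu}$ to a strong set with sides $X_v\cup\{b\}$ and $X_u$. By maximality of the frame, nothing has been added. ∎

Call an edge $vu$ *active* if some color of $X_v$ is not adjacent to some color of $X_u$.

**Lemma 8.2.** *Active edges $vu$ and $vw$ satisfy $B_{vu}=B_{vw}$.*

*Proof.* Suppose that the blocks differ, and let $(a,d)\in S_{vu}$ and $(a,c)\in S_{vw}$. If $d\preceq c$, the step from $(a,d)$ to $(a,c)$ leaves $B_{vu}$, so $c$ is above $B_{vu}$. Otherwise $d$ is above $B_{vw}$.

The two outcomes cannot both occur, even for different choices of $a,c,d$, as this would give $c\prec d\prec c$ for some colors. Say that only the first occurs. Then every color of $X_w$ is above $B_{vu}$, and so is adjacent to all of $X_v$. Thus $vw$ is not active. ∎

So each component of the graph of active edges, with lists $X_v$, is an instance in a single block of level $k$. By Corollary 6.2 and Lemma 8.1(b), two settled colorings are connected if and only if:

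- they have the same frame, and
- their restrictions to each of these instances are connected.

### The number of exits

**Lemma 8.3.** *Consider a good sequence during which every edge stays in one block of level $k$. Suppose that none of its steps lies on a closed forward sequence keeping every edge in that block. Then its length is polynomial in $n$.*

*Proof.* By downward induction on $j\ge k$, we bound the length of an interval during which each edge $vu$ stays in one block $B_{vu}$ of level $j$.

At the last level, all blocks are leaves. Split the interval whenever an edge moves to another strong component of the digraph of good steps. This happens $O(n^2)$ times. Within each part, Lemma 6.6 shows that all colors taken by $v$ are adjacent to all colors taken by its neighbors. If $v$ repeated a color, its intervening steps could be made with all other vertices standing still. This would be a forbidden closed sequence. So each part has $O(n)$ steps.

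For the inductive step, measure the gain of $v$ separately for each incident edge whose block is rotating. It suffices to show that all these gains are $O(n)$. Indeed, only polynomially many steps then have positive gain for some edge. Between two of them, each edge changes its block of level $j+1$ a constant number of times, and induction applies.

We first prove the following claim.

> Once $v$ has gained more than a suitable constant for $B=B_{vu}$, every neighbor $w$ with $B_{vw}\ne B$ has had a color above $B$. From then on, all colors of $w$ are adjacent to all of $B_0$.

Suppose that every step $a\to a'$ of $v$ has all $B$-neighbors of $a$ adjacent to $a'$. Then all colors of $v$ share a $B$-neighbor, and its gain is bounded. So some step has a $B$-neighbor $d$ of $a$ that is not adjacent to $a'$. If $w$ has color $c$ during this step, then $(a,a')\Rightarrow(d,c)$, so $d\prec c$. The step from $(a,d)$ to $(a,c)$ leaves $B$, so $c$ is above $B$.

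Now let $c$ be adjacent to all of $B_0$, and let $w$ make a good step to $c'$. The color $c'$ is adjacent to the current color of $v$. Since $B_0$ is strongly connected under $\preceq$, property $(\star)$ makes $c'$ adjacent to all of $B_0$. This proves the claim. As in Lemma 8.2, it follows that $v$ cannot gain this much for two different blocks.

Suppose that $v$ gains more than $C'n$ for $B=B_{vu}$, where $C'$ is a large constant. Starting from $vu$, build a subgraph $G'$ as follows: whenever it contains $v'u'$, add every edge $v'w$ with $B_{v'w}=B_{v'u'}$. By (5), the gains at all ends of edges of $G'$ are within $O(n)$ of each other. So each vertex of $G'$ has only one block in $G'$, and $G'$, with the colors it takes, is an instance in $B$.

Split the interval into consecutive parts:

1. a part after which the claim applies to all vertices of $G'$;
2. a part $P$ in which every vertex of $G'$ gains at least $Cn$;
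3. the next step in $G'$;
4. a part $P^*$ in which every vertex of $G'$ gains again.

Apply Lemma 7.3 in $G'$. It leads from a coloring of $P^*$ back to the end of $P$. Thus step 3 lies on a closed good sequence in $G'$ that uses only colors taken after part 1.

Keep the vertices outside $G'$ at the colors they have at step 3. By the claim, no edge outside $G'$ obstructs this closed sequence. All its colors lie in the sides of the blocks $B_{vu}$, so every edge stays in its block. This is the forbidden closed sequence. ∎

### The procedure

*Proof of Theorem 1.1(1).* We describe a recursive procedure with parameter $k$. For $k=1$ it takes the given instance. For $k>1$ it takes an instance in a block $B$ of level $k-1$. If $B$ is a leaf, it applies Theorem 5.1 to $\bar B$.

Otherwise it makes exits of level $k$ from $\alpha$ until the coloring is settled. When $k>1$, it also stops as soon as the sequence consists of a part in which every vertex gains at least $Cn$, followed by a part in which every vertex gains again. In that case we say that $\alpha$ *spins*. It treats $\beta$ in the same way.

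This takes polynomially many steps. For $k=1$, each edge changes its block a constant number of times. For $k>1$, there are $O(n^2)$ steps of positive gain before the procedure stops. Between them, each edge changes its block of level $k$ a constant number of times. Between changes of blocks, Lemmas 8.1(a) and 8.3 apply.

There are three outcomes.

- **Both colorings spin.** By Lemma 7.3, they are connected if and only if they are aligned.

- **One spins and the other is settled.** They are not connected. Indeed, Lemma 7.3, applied to the two parts of the spinning sequence, gives a closed good sequence of positive gain. Repeat it forever, and push it to a supposed common descendant. Only steps of bounded height are deleted, so a step of positive gain remains. By Lemma 7.2 this step leaves a block of level $k$, contradicting Lemma 8.1(b).

- **Both are settled.** If their frames differ, they are not connected. Otherwise we recurse, with parameter $k+1$, on the components of the graph of active edges.

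The recursion has constant depth, and the calls at each depth involve disjoint parts of $G$. Every positive answer comes with a sequence of polynomial length, assembled from exits, Lemma 7.3 and Theorem 5.1. ∎

## 9. Conclusions and future work

### The problem without lists

Theorem 1.1 puts $H$-Recoloring in P for every tame graph. This recovers the polynomial-time reachability results of [CHJ11], [BMMN16] and [Wro20] by one algorithm. It does not classify $H$-Recoloring, because the hardness proof uses lists in an essential way. Adding a looped vertex adjacent to everything makes the problem without lists trivial, but leaves the list problem at least as hard as before. It would be useful to know for which wild graphs the gates can be built without lists.

### Generalizations

The symmetry of the single relation $H$ is used throughout Sections 6–8. It lets us compare the colors of two different neighbors of a vertex, and this rules out mechanisms in which one vertex must turn several times for each turn of another. We do not know whether a dichotomy holds for digraphs with lists, or for all conservative constraint languages.

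The degree of our running time depends on $H$. Is there an algorithm that is polynomial when a tame $H$ is part of the input? Finally, shortest sequences can be found in polynomial time for square-free targets without lists [Wro20]. For tame targets the shortest-sequence problem is in NP by Theorem 1.1, and it remains to determine when it is in P.
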